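\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Almost Free Whitehead Groups with Free Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every regular uncountable cardinal $\kappa$ it is consistent that there is a strongly $\kappa$-free Whitehead group of cardinality $\kappa$ whose dual is free, and which is therefore not reflexive. This was known for $\kappa=\aleph_1$, and it is impossible for countable or singular $\kappa$. For the uncountable $\kappa<\aleph_\omega$ we obtain such groups simultaneously in a model of GCH. The method also gives almost free groups $A$ with $\Hom(A,\Z)=0$ and $\Ext(A,\Z)$ of prescribed small rank, and new co-Moore spaces.
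\end{abstract}

\maketitle

\section{Introduction}

An abelian group $A$ is a \emph{Whitehead group} if $\Ext(A,\Z)=0$. It is \emph{reflexive} if the canonical map $A\to A^{**}$ is an isomorphism, where $A^*=\Hom(A,\Z)$. Huber \cite{Hu} derived reflexivity (below the first measurable cardinal) from the stronger condition $\Ext(A,\Z^{(\omega)})=0$, and asked whether $\Ext(A,\Z)=0$ is enough. Eklof and Shelah \cite{ES01} showed that it need not be: consistently there is a strongly $\aleph_1$-free Whitehead group of cardinality $\aleph_1$ whose dual is free. In \cite[Thm.~0.5]{ES02} they obtained such a group in a model of GCH.

Larger non-reflexive Whitehead groups can be had by adding a free summand, but the failure of reflexivity then still comes from a subgroup of cardinality $\aleph_1$. We look for examples all of whose subgroups of smaller cardinality are free. Recall that $A$ is \emph{$\kappa$-free} if its subgroups of cardinality $<\kappa$ are free. It is \emph{strongly $\kappa$-free} if each subset of cardinality $<\kappa$ lies in a free subgroup $C$ of cardinality $<\kappa$ such that $A/C$ is $\kappa$-free. Non-free $\kappa$-free Whitehead groups of cardinality $\kappa>\aleph_1$ exist in various models (see \cite{ES91}, \cite{Sh03}), but we know of none that was shown to be non-reflexive. Our main result is:

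\begin{theorem}\label{main}
Assume $V=L$. Let $n<\omega$ and let $\kappa>\aleph_n$ be regular. There is a cofinality-preserving generic extension, with no new $\omega_n$-sequences of ordinals, in which there is a strongly $\kappa$-free Whitehead group $A$ of cardinality $\kappa$ such that $A^*$ is free of rank $2^\kappa=\kappa^+$. If $\kappa=\aleph_{n+1}$, the extension satisfies GCH.
\end{theorem}

Here $A^{**}\cong\Z^{\kappa^+}$ has larger cardinality than $A$. So $A$ is \emph{strongly non-reflexive}, that is, not even abstractly isomorphic to $A^{**}$. The theorem covers every infinite cardinal for which such a group could exist. Indeed, countable Whitehead groups are free, so are $\kappa$-free groups of singular cardinality $\kappa$ \cite{Sh75}, and the dual of a free group of infinite rank is not free. Note also that in our model all Whitehead groups of cardinality $\le\aleph_n$ are free, since this holds in $L$ \cite{Sh74}. Thus, consistently with GCH, the least non-free Whitehead group can have any cardinality $\aleph_{n+1}$ and be non-reflexive.

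The examples below $\aleph_\omega$ can be combined.

\begin{theorem}\label{alln}
It is consistent with ZFC + GCH that for every $n\ge1$ there is a strongly $\aleph_n$-free Whitehead group of cardinality $\aleph_n$ whose dual is free of rank $\aleph_{n+1}$.
\end{theorem}

The companion results of \cite{ES01} and \cite[Thm.~0.4]{ES02}, on groups of cardinality $\aleph_1$ with trivial dual, extend in the same way.

\begin{theorem}\label{torsion}
Assume $V=L$. Let $n<\omega$, let $\kappa>\aleph_n$ be regular and let $\rho<\kappa$ be a cardinal. There is a cofinality-preserving generic extension, with no new $\omega_n$-sequences of ordinals, in which some strongly $\kappa$-free group $A$ of cardinality $\kappa$ satisfies
\[
\Hom(A,\Z)=0\quad\text{and}\quad \Ext(A,\Z)\cong\mathbb{Q}^{(\rho)}\oplus(\mathbb{Q}/\Z)^{(\kappa^+)} .
\]
If $\kappa=\aleph_{n+1}$, the extension satisfies GCH.
\end{theorem}

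Consequences for co-Moore spaces are given in section \ref{comoore}. We do not obtain the full GCH when $\kappa>\aleph_\omega$: our models then satisfy GCH up to a prescribed $\aleph_n$, but $2^{\aleph_{n+1}}=\kappa^+$. The reason is that the induction in Proposition \ref{tests} has no step for singular cardinals. We leave that case open.

We first add $A$ generically and then iterate posets which split the extensions of $\Z$ by $A$, as in \cite{Sh77}, \cite{Sh81} and \cite{ES02}. From \cite{ES01} we take the plan of showing that each new element of $A^*$ is a multiple of a generic splitting plus an older homomorphism. The use of finite trees of conditions goes back to \cite{Sh77} and \cite{Sh81}. Two further ideas take us beyond $\aleph_1$. First, once a basis of $A$ is adjoined, the iteration becomes Cohen forcing. This reduces both the successor and the limit stages to linear algebra and mutual genericity. Second, nested diamond sequences let us control $\aleph_n$ coordinates of the iteration while applying the linear algebra to only finitely many at a time.

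\section{The basic construction}\label{basic}

Until the end of section \ref{proofII} we fix $n<\omega$, $\theta=\omega_n$, a regular cardinal $\kappa>\theta$ and a cardinal $\rho<\kappa$. (For Theorem \ref{main}, $\rho=0$.) A set is \emph{small} if it has cardinality $\le\theta$. Stronger conditions are larger. For $m\geq 1$ let $S_m=\{\delta<\omega_m:\cf\delta=\omega_{m-1}\}$. Of the ground model $V$ we assume only the following consequence of $V=L$:
\begin{equation}\label{hyp}
\text{GCH holds, and }\diamondsuit(S_m)\text{ holds for }1\le m\le n .
\end{equation}

We begin with the relations to be imposed on our group. They are a variant of the classical construction of $\aleph_m$-free groups (cf.\ \cite{Hi}). For $m\le n$ we define a set $\Lambda_m$, a level function $\ell:\Lambda_m\to\omega_m$, a free group $Z_m$ of rank $\aleph_m$, and elements $w_e\in Z_m$ for $e\in\Lambda_m$.

Let $\Lambda_0=\omega$ and $\ell(j)=j$. Let $Z_0$ have basis $\{z_j:j<\omega\}$, and put
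\[
w_j=z_j-d_jz_{j+1},\qquad\text{where } d_j=(j+1)!\,.
\]
For $m\ge1$ let $\Lambda_m=S_m\times\Lambda_{m-1}$ and $\ell(\delta,e)=\delta$. For each $\delta\in S_m$ fix a strictly increasing cofinal map $\eta_\delta:\omega_{m-1}\to\delta$ and a copy $Z^\delta$ of $Z_{m-1}$, and let $w^\delta_e\in Z^\delta$ be the copy of $w_e$. Let $Z_m$ be the direct sum of the $Z^\delta$ and the free group on $\{y_{\nu,e}:\nu<\omega_m,\ e\in\Lambda_{m-1}\}$. Put
\begin{equation}\label{w}
w_{\delta,e}=w^\delta_e+y_{\eta_\delta(\ell(e)),e}.
\end{equation}
We write $\Lambda_m^{<j}=\{e\in\Lambda_m:\ell(e)<j\}$. For $j<\omega_m$ this set has cardinality $<\aleph_m$. Finally, let
\[
L_m=\{(g(w_e))_{e\in\Lambda_m}:g\in Z_m^*\}\subseteq\Z^{\Lambda_m}.
\]

If $g\in Z_0^*$, then $g(w_j)\equiv g(z_j)\pmod{d_j}$, and $g(z_j)$ is determined by $g(z_0)$ and $g(w_0),\dots,g(w_{j-1})$. Hence:
\begin{quote}
$(*)$ Given integers $N,o(0),\dots,o(j-1)$, there is a residue class modulo $d_j$ such that, if $o(j)$ lies outside it, then no $g\in Z_0^*$ satisfies $g(z_0)=N$ and $g(w_{j'})=o(j')$ for all $j'\le j$.
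\end{quote}

\begin{lemma}\label{solve}
Let $j<\omega_m$. For each function $r$ from $\Lambda_m^{<j}$ to an abelian group $C$ there is a homomorphism $g:Z_m\to C$ with $g(w_e)=r(e)$ for all $e\in\Lambda_m^{<j}$. Consequently the $w_e$ $(e\in\Lambda_m)$ are linearly independent, and $Z_m/\gen{w_e:e\in\Lambda_m^{<j}}$ is free.
\end{lemma}

\begin{proof}
For $m=0$, let $g(z_{j'})=0$ for $j'\geq j$ and solve the equations downwards.

Let $m\ge1$. List $S_m\cap j$ in order type $\le\omega_{m-1}$. The ranges of two different $\eta_\delta$ meet in fewer than $\aleph_{m-1}$ points. So we can choose $l_\delta<\omega_{m-1}$ such that the sets $\{\eta_\delta(l):l\ge l_\delta\}$, for $\delta\in S_m\cap j$, are pairwise disjoint. We define the $g(y_{\nu,e})$ by recursion on $\nu$. Suppose $\nu=\eta_\delta(l)$ with $\delta\in S_m\cap j$ and $l\ge l_\delta$. If $l=l_\delta$, first use the inductive hypothesis to define $g\rest Z^\delta$ so that $g(w_{\delta,e})=r(\delta,e)$ whenever $\ell(e)<l_\delta$. The $y$'s in these equations already have values. Then, for each $e$ of level $l$, put $g(y_{\nu,e})=r(\delta,e)-g(w_e^\delta)$. All other values are $0$.

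For the last assertion take $C$ free on $\Lambda_m^{<j}$. It follows that $e\mapsto w_e$ induces a split embedding of $C$ in $Z_m$.
\end{proof}

Let $F$ be the free group on $\{x_\nu:\nu<\kappa\}$, and let $F_\gamma=\gen{x_\nu:\nu<\gamma}$.

\begin{definition}
Let $Q$ be the set of triples $k=(\gamma^k,K^k,(\tau^k_s)_{s<\rho})$ such that $\gamma^k<\kappa$, $K^k$ is a subgroup of $F_{\gamma^k}$, the group $A^k=F_{\gamma^k}/K^k$ is free, and $\tau_s^k\in\Hom(K^k,\Z)$. We put $k\le k'$ if
\begin{itemize}
\item $\gamma^k\le\gamma^{k'}$ and $K^{k'}\cap F_{\gamma^k}=K^k$, so that $A^k\subseteq A^{k'}$;
\item $A^{k'}/A^k$ is free; and
\item $\tau^k_s\subseteq\tau_s^{k'}$ for all $s<\rho$.
\end{itemize}
A \emph{frame} of $k$ is a linearly independent set $B$ with $F_{\gamma^k}=K^k\oplus\gen B$. Let $R$ be the set of pairs $(k,B)$ with $B$ a frame of $k$, where $(k,B)\le(k',B')$ if $k\le k'$ and $B\subseteq B'$.
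\end{definition}

The poset $R$ has cardinality $\kappa$, and the union of an increasing chain of length $<\kappa$ in $R$ is an upper bound of the chain. We can extend $(k,B)$ by adjoining the \emph{fresh generator} $x_{\gamma^k}$ to $B$. We can instead adjoin it to $K^k$, with arbitrary values of the $\tau_s$. If $k\le k'$, every frame of $k$ extends to a frame of $k'$, so $(k,B)\mapsto k$ is a projection of $R$ onto $Q$.

Let $\Gamma$ be $Q$-generic and $V_0=V[\Gamma]$. Put
\[
K=\bigcup_{k\in\Gamma}K^k,\qquad\tau_s=\bigcup_{k\in\Gamma}\tau^k_s,\qquad A=F/K .
\]
Then $A$ has cardinality $\kappa$, and the subgroups $A^k$ ($k\in\Gamma$) witness that it is strongly $\kappa$-free.

Chains in $Q$ can also have upper bounds which do not extend their union.

\begin{definition}
Let $m\le n$. An \emph{$m$-chain} is a continuous increasing sequence $(k_j,B_j)_{j\le\omega_m}$ in $R$, together with elements $a_e$ $(e\in\Lambda_m)$, such that for each $j<\omega_m$ the elements of $B_j$ and the $a_e$ with $\ell(e)=j$ are distinct members of one basis of $\gen{B_{j+1}}$.
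\end{definition}

By continuity, the elements of $B_j$ and all the $a_e$ with $\ell(e)\ge j$ are then distinct members of one basis of $\gen{B_{\omega_m}}$.

Given an $m$-chain, write $(k,B)=(k_{\omega_m},B_{\omega_m})$ and identify $Z_m$ with the group $\gen{x_\nu:\gamma^k\le\nu<\gamma^k+\omega_m}$. Define $k^\dagger$ by
\[
\gamma^{k^\dagger}=\gamma^k+\omega_m,\qquad K^{k^\dagger}=K^k\oplus J,\qquad\text{where } J=\gen{a_e-w_e:e\in\Lambda_m},
\]
and extend each $\tau_s^k$ by $0$ on $J$.

\begin{lemma}\label{close}
$k^\dagger\in Q$, and $k^\dagger\ge k_j$ for all $j<\omega_m$. If $Y\subseteq B$ and all $a_e$ lie in $\gen Y$, then the image of $\gen Y\oplus Z_m$ is a direct summand of $A^{k^\dagger}$.
\end{lemma}

\begin{proof}
We have $A^{k^\dagger}=(\gen B\oplus Z_m)/J$, which gives the last assertion. Since the $w_e$ are independent, $J\cap\gen B=0$. So $K^{k^\dagger}\cap F_{\gamma^k}=K^k$, and each $A^{k_j}$ embeds in $A^{k^\dagger}$. Fix $j<\omega_m$, and complete $B_j\cup\{a_e:\ell(e)\ge j\}$ to a basis of $\gen B$ by adding a set $B'$. Modulo $\gen{B_j}$, a relation $a_e-w_e$ of level $<j$ becomes $-w_e$, while one of level $\ge j$ eliminates the generator $a_e$. Therefore
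\[
A^{k^\dagger}/A^{k_j}\cong\gen{B'}\oplus Z_m/\gen{w_e:e\in\Lambda_m^{<j}},
\]
which is free by Lemma \ref{solve}. Hence $A^{k^\dagger}$ is free as well.
\end{proof}

Next we define the posets to be iterated. In $V_0$, call a group $E$ with $K\subseteq E\subseteq F$ \emph{good} if $E/K$ is a small direct summand of $A^k$ for some $k\in\Gamma$. If $E\subseteq E'$ are good, then $E'/E$ is free, so homomorphisms $E\to\Z$ extend to $E'$. If $Y$ is a small subset of a frame of some $k\in\Gamma$, then $K\oplus\gen Y$ is good.

\begin{definition}
For $\psi\in\Hom(K,\Z)$, let $Q_\psi$ be the set of homomorphisms $E\to\Z$ which extend $\psi$ and have good domain $E$, ordered by inclusion.
\end{definition}

In $V_0$ let $\gen{P_i,\dot Q_i:i<\kappa^+}$ be an iteration with small supports, with limit $P_{\kappa^+}$, where $\dot Q_i=Q_{\dot\psi_i}$ and $\dot\psi_i$ is a $P_i$-name for an element of $\Hom(K,\Z)$. For now these names are arbitrary, and what follows applies equally to shorter iterations. We fix a $Q$-name for the iteration. For $\beta\le\kappa^+$ let $G_\beta$ denote the generic filter on $P_\beta$, and let $V_\beta=V_0[G_\beta]$. Stage $i$ adds a homomorphism $\varphi_i:F\to\Z$ in $V_{i+1}$ which extends $\psi_i\in V_i$.

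To analyze $V_\beta$, let $H$ be generic over it for $\{(k,B)\in R:k\in\Gamma\}$. By the product lemma, $H$ is $R$-generic over $V$ and $G_\beta$ is $P_\beta$-generic over $V[H]$. Let $B_H$ be the union of the frames in $H$, and let $U=\gen{B_H}$. Then $F=K\oplus U$. For a set $I$, let $\mathbb C(I)\in V[H]$ be the Cohen poset of small partial functions $f:I\times B_H\to\Z$. Each such $f$ lies in $V$ and involves only elements of a single frame in $H$.

We call $f(i,\cdot)$ \emph{row $i$} of $f$. If $Y_i$ is its domain, we define $f(i,a)$ for $a\in\gen{Y_i}$ by linearity. For $f\in\mathbb C(\beta)$, let $[f]\in P_\beta$ be the condition whose $i$th coordinate names the homomorphism on $K\oplus\gen{Y_i}$ given by $\psi_i$ and row $i$ of $f$.

\begin{proposition}\label{cohen}
In $V[H]$, the map $f\mapsto[f]$ is a dense embedding of $\mathbb C(\beta)$ in $P_\beta$.
\end{proposition}

\begin{proof}
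The map clearly preserves order and incompatibility. We prove density by induction on $\beta$. Given $p\in P_\beta$, we construct an increasing chain of conditions $f_i\in\mathbb C(i+1)$, for $i$ in the support of $p$, with $[f_i]\ge p\rest(i+1)$. The union $f$ of this chain is small and satisfies $[f]\ge p$.

At stage $i$, the union $f'$ of the earlier conditions satisfies $[f']\ge p\rest i$. By the inductive hypothesis we can extend $f'$ in $\mathbb C(i)$ so that $[f']$ decides the domain $E\in V_0$ of $p(i)$. Choose a small $Y\subseteq B_H$ with $E\subseteq K\oplus\gen Y$, and a name for an extension of $p(i)$ to $K\oplus\gen Y$. Using the closure of $\mathbb C(i)$, extend $f'$ again so that $[f']$ decides the values of this extension on $Y$. Adjoining these values as row $i$ gives $f_i$.
\end{proof}

Let $D_\beta\in V$ be the poset of triples $(k,B,f)$, where $(k,B)\in R$ and $f$ is a small partial function from $\beta\times B$ to $\Z$. It is dense in $R*\dot{\mathbb C}(\beta)$, and it is closed under unions of small increasing chains. By Proposition \ref{cohen}, $V[H][G_\beta]$ is a $D_\beta$-generic extension of $V$, with Cohen functions $\varphi_i\rest B_H$, and every $D_\beta$-generic extension arises in this way. So we may regard $Q*\dot P_\beta$-names as $D_\beta$-names. We record three consequences.

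\smallskip
(A) \emph{$V_\beta$ has the same cofinalities and $\theta$-sequences of ordinals as $V$. It satisfies $2^\kappa=\kappa^+$, and it satisfies GCH if $\kappa=\theta^+$.} By the standard facts on Cohen forcing, all this holds for the larger model $V[H][G_\beta]$.

\smallskip
(B) \emph{If $\xi\le\beta$, a subset of $V_\xi$ which belongs to both $V_\beta$ and $V[H][G_\xi]$ belongs to $V_\xi$.} Indeed, these two models are mutually generic extensions of $V_\xi$.

\smallskip
(C) \emph{Let $(k,B,f)\in D_\beta$. Suppose that $k\in\Gamma$ and that $\varphi_i$ extends row $i$ of $f$ for every $i<\beta$. Then any statement about $V_\beta$ which is forced by $(k,B,f)$ is true.} To see this, choose $H$ so that it contains $(k,B)$.

\smallskip
Let $M_\beta$ be the group of those $h\in\Hom(F,\Z)^{V_\beta}$ for which $h\rest K\in\gen{\tau_s:s<\rho}$. Call $h\in M_\beta$ \emph{tame} if $h-c\varphi_\xi\in V_\xi$ for some $\xi<\beta$ and $c\in\Z$. The main work is to prove:

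\begin{theorem}\label{structure}
For any choice of the names $\dot\psi_i$:

{\rm(I)} $M_0=0$;

{\rm(II)} if $0<\beta\le\kappa^+$, then every element of $M_\beta$ is tame.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{structure}]
Take $\rho=0$, so that $M_\beta$ is the dual of $A$ in $V_\beta$. By the chain condition of Cohen forcing and (B), each element of $\Hom(K,\Z)$ in $V_{\kappa^+}$ lies in some $V_i$ with $i<\kappa^+$. So by (A) and the usual bookkeeping we can arrange that each of them is some $\psi_i$, and hence extends to $F$. Then $\Ext(A,\Z)=0$ in $V_{\kappa^+}$. The $A^k$ still witness that $A$ is strongly $\kappa$-free.

By Theorem \ref{structure}, $(M_\beta)_{\beta\le\kappa^+}$ is a continuous chain starting at $0$. Moreover, $M_{i+1}/M_i$ embeds in the cyclic group generated by $\varphi_i$ modulo $\Hom(F,\Z)^{V_i}$. That group is torsion-free, since a homomorphism with a non-zero multiple in $V_i$ is itself in $V_i$. Hence $A^*=M_{\kappa^+}$ is free.

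As $A$ is free of rank $\kappa$ in $V[H]$, the space $A/pA$ has dimension $\kappa$ for each prime $p$. Since $\Ext(A,\Z)=0$, we have $A^*/pA^*\cong\Hom(A,\Z/p\Z)$. So $A^*$ has rank $2^\kappa$. The remaining assertions are in (A).
\end{proof}

We prove (I) now, and (II) in the next two sections.

\begin{proof}[Proof of {\rm(I)}]
Suppose that $k\in Q$ forces $\dot h\in M_0$ and $\dot h(y)\ne0$. We may assume $y\in F_{\gamma^k}$. Let $B$ be a frame of $k$ and adjoin a fresh generator $x$ to it. Both $B\cup\{x\}$ and $B\cup\{x+y\}$ are frames of the resulting condition, and $\dot h$ cannot vanish on both $x$ and $x+y$. So there are $(k_0,B_0)\in R$ with $k_0\ge k$, an element $b\in B_0$ and an integer $c\neq0$ such that $k_0\Vdash\dot h(b)=c$.

We build a $0$-chain starting at $(k_0,B_0)$. At step $j$, adjoin a fresh generator $x$ to $B_j$, extend to decide $\dot h(x)$, and let $a_j$ be either $x$ or $x+b$. Let $o(j)$ be the value thus decided for $\dot h(a_j)$. For all large $j$, $d_j$ does not divide $c$, so we can keep $o(j)$ out of any one residue class modulo $d_j$. Devoting one such step to each integer $N$ and using $(*)$, we obtain $o\notin L_0$.

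By Lemma \ref{close}, $k^\dagger$ extends every $k_j$ with $j<\omega$. Since all $\tau_s$ vanish on $J$, it forces $\dot h(w_j)=\dot h(a_j)=o(j)$ for all $j$. By (A), $\dot h\rest Z_0$ is forced to lie in $V$. So $o\in L_0$, a contradiction.
\end{proof}

\section{Preliminaries}

In this section and the next we fix $\beta$ with $0<\beta\le\kappa^+$, and a $Q*\dot P_\beta$-name $\dot h$ for a homomorphism $h:F\to\Z$. For $\xi<\beta$ and $d\ge1$, consider the following statement about $V[H][G_\beta]$:
\begin{quote}
$W(\xi,d)$: there is no $c\in\Z$ such that the reduction of $(h-c\varphi_\xi)\rest U$ modulo $d$ belongs to $V[H][G_\xi]$.
\end{quote}
If $d$ divides $d'$, then $W(\xi,d)$ implies $W(\xi,d')$.

\begin{lemma}\label{modulus}
If $h\in M_\beta$ is not tame, then for every $\xi<\beta$ there is $d$ such that $W(\xi,d)$ holds.
\end{lemma}

\begin{proof}
Write $V'=V[H][G_\xi]$. Suppose that for each $d$ an integer $c_d$ witnesses the failure of $W(\xi,d)$. Since $\varphi_\xi\rest B_H$ is Cohen generic over $V'$, the reduction of $c\varphi_\xi\rest U$ modulo $d$ lies in $V'$ only if $d$ divides $c$. So $c_d$ is unique modulo $d$, and the $c_d$ define an element $c$ of $\widehat\Z=\varprojlim\Z/d\Z$. The map
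\[
g=(h-c\varphi_\xi)\rest U:U\to\widehat\Z
\]
is determined by its reductions, which form a countable sequence of elements of $V'$. The rest of the Cohen forcing is countably closed, so $c$ and $g$ belong to $V'$.

Suppose $c\notin\Z$. Then for each $b\in B_H$, at least one of $g(b)$ and $g(b)+c$ is not an integer. By genericity there is $b\in B_H$ with $h(b)=g(b)+c\varphi_\xi(b)\notin\Z$, which is absurd. So $c\in\Z$. On $K$ we have $h-c\varphi_\xi=h\rest K-c\psi_\xi\in V_\xi$. Since $F=K\oplus U$, it follows that $h-c\varphi_\xi\in V'$. By (B), $h-c\varphi_\xi\in V_\xi$, so $h$ is tame.
\end{proof}

\begin{definition}
Let $u\subseteq\beta$, and let $X$ be a non-empty set such that $X^u$ is small. For $t=(t_i)_{i\in u}\in X^u$, write $t\rest\xi$ for $t\rest(u\cap\xi)$. A \emph{fan on $X^u$} is a family of conditions $(k,B,f_t)\in D_\beta$ $(t\in X^u)$, called its \emph{leaves}, with a common \emph{base} $(k,B)$, such that for every $i<\beta$ row $i$ of $f_t$ depends only on $t\rest(i+1)$. Fans on $X^u$ are ordered leaf by leaf.
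\end{definition}

Let $I_t=\{(i,t\rest(i+1)):i<\beta\}$ and $I=\bigcup_tI_t$. A fan amounts to a base $(k,B)$ and a small partial function from $I\times B$ to $\Z$. So the fans on $X^u$ form a dense subset of $R*\dot{\mathbb C}(I)$. A generic filter of fans gives a filter $H$ and, for each $t$, a $D_\beta$-generic filter read off from the rows in $I_t$. Fans are closed under unions of small increasing chains. Hence, given a dense open subset of $D_\beta$ for each $t$, we can extend any fan so that each leaf lies in the corresponding set.

\begin{proposition}\label{step}
Let $u$ and $X$ be finite, $\xi=\max(u\cup\{0\})$ and $d\ge1$. Let $(k,B,f_t)_{t\in X^u}$ be a fan all of whose leaves force $W(\xi,d)$. Let $x\in B$ be such that $f_t(i,x)$ is defined for all $t$ and all $i\in u$, and let integers $b_t$ be given. Then there are an extension $(k',B',f'_t)_{t\in X^u}$ of the fan and an element $a\in x+\gen{B'\setminus\{x\}}$ such that for every $t$:

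{\rm(i)} $f'_t(i,a)\equiv f_t(i,x)\pmod d$ for all $i\in u$;

{\rm(ii)} $(k',B',f'_t)$ forces $\dot h(a)\not\equiv b_t\pmod d$.
\end{proposition}

\begin{proof}
Take a generic filter of fans containing the given fan. For $I'\subseteq I$ let $V[H][I']$ be the extension of $V[H]$ by the rows in $I'$. The $D_\beta$-generic filter belonging to $t$ interprets $\dot h$ and the $\dot\varphi_i$. Restrict these homomorphisms to $U$ and reduce them modulo $d$, obtaining
\[
h^t,\varphi_i^t:U\to\Z/d\Z\qquad\text{in }V[H][I_t].
\]
Let $\varepsilon:U\to\Z/d\Z$ give the coefficient of $x$ with respect to $B_H$. Fix $t$, and consider the finite family $\mathcal F$ consisting of $\varepsilon$, the $\varphi_i^s$ for $s\in X^u$ and $i\in u$, and the $h^s$ for $s\ne t$. We claim that some $y_t\in U$ is annihilated by every member of $\mathcal F$ but not by $h^t$.

If not, $h^t$ factors through the image of $U$ in $(\Z/d\Z)^{\mathcal F}$. Since the ring $\Z/d\Z$ is self-injective, $h^t$ is then a linear combination of the members of $\mathcal F$. For $i\ge\xi$ we have $s\rest(i+1)=s$ for all $s$. So the set $I'=I\setminus\{(i,t):\xi\le i<\beta\}$ contains $I_s$ for every $s\ne t$. Therefore all members of $\mathcal F$, except possibly $\varphi_\xi^t$, lie in $V[H][I']$. Hence for some integer $c$, the map $h^t-c\varphi^t_\xi$ lies in both $V[H][I']$ and $V[H][I_t]$. By mutual genericity it lies in $V[H][I'\cap I_t]$, which is the model $V[H][G_\xi]$ belonging to $t$. This contradicts $W(\xi,d)$ and proves the claim.

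The coefficient of $x$ in $y_t$ is divisible by $d$, so we may take it to be $0$. Let
\[
a=x+\sum\{y_t:h^t(x)=b_t+d\Z\}.
\]
Then $\varphi_i^t(a)=\varphi^t_i(x)$ for $i\in u$, and $h^t(a)\ne b_t+d\Z$, for every $t$. A sufficiently strong fan in the generic filter now satisfies (i) and (ii).
\end{proof}

\section{Proof of (II)}\label{proofII}

As in the proof of (I), we shall impose relations $a_e=w_e$ which $h$ cannot respect. Now, however, each $\varphi_i$ must take the value $r_i(e)=\psi_i(a_e-w_e)$ on the new relations. These values depend on the earlier stages of the iteration, and are not known when the $a_e$ are chosen. So we prepare for all possible values.

\begin{definition}\label{deftest}
Let $m\le n$, $p=(k_0,B_0,f^p)\in D_\beta$ and $\zeta\in\Z^{\Lambda_m}$. An \emph{$m$-test for $\zeta$ above $p$} consists of an $m$-chain starting at $(k_0,B_0)$, a set $v\subseteq\beta$ of cardinality $\le\aleph_m$ and, for each $r\in(\Z^{\Lambda_m})^v$, a condition $(k_{\omega_m},B_{\omega_m},f_r)\ge p$ in $D_\beta$ and a function $o_r\in\Z^{\Lambda_m}$, such that:
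\begin{itemize}
\item[(a)] for each $i<\beta$, row $i$ of $f_r$ depends only on $r\rest(i+1)$;
\item[(b)] for each $i\in v$, all $f_r(i,a_e)$ are defined, and $(f_r(i,a_e)-r_i(e))_{e\in\Lambda_m}\in L_m$;
\item[(c)] for each $e\in\Lambda_m$ there is $j<\omega_m$ such that $(k_j,B_j,f_r\rest(\beta\times B_j))$ forces $\dot h(a_e)=o_r(e)$;
\item[(d)] $o_r-\zeta\notin L_m$.
\end{itemize}
\end{definition}

\begin{proposition}\label{tests}
Suppose $p\in D_\beta$ forces that $\dot h$ belongs to $M_\beta$ and is not tame. Let $m\le n$, let $\zeta\in\Z^{\Lambda_m}$, and let $u\subseteq\beta$ have cardinality $\le\aleph_m$. Then there is an $m$-test for $\zeta$ above $p$ with $u\subseteq v$. If $m=n$, we can also arrange that there is a small $Y\subseteq B_{\theta}$ such that $a_e\in\gen Y$ and $\dom f_r\subseteq v\times Y$ for all $e$ and $r$.
\end{proposition}

\begin{proof}
We use induction on $m$, and first describe what is common to all cases. For $j\le\omega_m$ let $X_j=\Z^{\Lambda_m^{<j}}$ if $m\ge1$, and let $X_j=\prod_{j'<j}\{0,\dots,d_{j'}-1\}$ if $m=0$. We construct an $m$-chain, a continuous increasing sequence of sets $u_j\subseteq\beta$ of cardinality $<\aleph_m$, and fans $\Phi_j$ on $X_j^{u_j}$ with base $(k_j,B_j)$, for $j<\omega_m$. The set $X_j^{u_j}$ is finite if $m=0$, and is small in every case by GCH.

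For a family $t$ of functions, write $f^j_t$ for the last component of the leaf of $\Phi_j$ with index $(t_i\rest\Lambda_m^{<j})_{i\in u_j}$, whenever this index makes sense. We require that $f_t^j$ increase with $j$, and that:
\begin{quote}
$(\dagger)$ for $e\in\Lambda_m^{<j}$, each leaf of $\Phi_j$ decides $\dot h(a_e)$, and $f^j_t(i,a_e)$ is defined for all $t$ and all $i\in u_j$.
\end{quote}
We start with $u_0=\emptyset$ and the single leaf $p$. At limits we take unions. To pass from $j$ to $j+1$, we regard $\Phi_j$ as a fan on $X_{j+1}^{u_j}$. We extend it and choose the $a_e$ of level $j$ as described in the two cases below. Then we form $u_{j+1}$ by adding at most one ordinal to $u_j$, regard the fan as one on $X_{j+1}^{u_{j+1}}$, and extend it so that $(\dagger)$ holds.

There will be $\aleph_m$ occasions to add an ordinal. So by bookkeeping we can make $v=\bigcup_ju_j$ contain $u$. If $m=n$, we also make $v$ contain the index of every non-empty row of every leaf of every $\Phi_j$. Only a small set of frame elements is involved in these leaves and in the $a_e$, so this gives the last assertion.

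At the end, for $t\in X_{\omega_m}^v$, let $\bar f_t=\bigcup_jf^j_t$, and let $\bar o_t(e)$ be the value of $\dot h(a_e)$ decided along $t$. We shall show that $\bar o_t-\zeta\notin L_m$ for every $t$. We shall also assign to each $r$ a family $t=t(r)$, with $t_i$ depending only on $r\rest(i+1)$, such that
\begin{equation}\label{obey}
(\bar f_t(i,a_e)-r_i(e))_{e\in\Lambda_m}\in L_m\qquad(i\in v).
\end{equation}
Then $f_r=\bar f_{t(r)}$ and $o_r=\bar o_{t(r)}$ satisfy (a)--(d).

\smallskip
\emph{The case $m=0$.} Step $j$ begins by adjoining a fresh generator $x$ to $B_j$ and putting $f_t(i,x)=t_i(j)$ for $i\in u_j$. In an \emph{idle} step we let $a_j=x$. In an \emph{active} step we obtain $a_j$ from Proposition \ref{step} with $d=d_j$. In both cases $a_j$ can replace $x$ in the new basis, as is required of a $0$-chain, and
\begin{equation}\label{cong}
f^{j+1}_t(i,a_j)\equiv t_i(j)\pmod{d_j}\qquad(i\in u_j).
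\end{equation}

The steps are grouped into finite rounds, one for each integer $N$, and $u_j$ is enlarged only at the end of a round. Thus $\xi=\max(u_j\cup\{0\})$ is constant during a round. The first step of the round is idle. In it we also use Lemma \ref{modulus} to extend the fan so that each leaf forces $W(\xi,d)$ for some definite $d$. We continue with idle steps until $d_j$ is a multiple of these finitely many $d$. The round then ends with an active step $j$. Each leaf has already decided values $o(0),\dots,o(j-1)$ for $\dot h(a_0),\dots,\dot h(a_{j-1})$. For each leaf apply $(*)$ to $N$ and the numbers $o(j')-\zeta(j')$, $j'<j$, and choose $b_t$ so that $b_t-\zeta(j)$ is in the resulting residue class. By Proposition \ref{step}(ii), for no $t$ can $\bar o_t-\zeta\in L_0$ be witnessed by a homomorphism $g$ with $g(z_0)=N$. Since every $N$ has a round, $\bar o_t-\zeta\notin L_0$.

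Given $r$, we define $t_i$ by recursion on $i\in v$, together with some $g\in Z_0^*$ satisfying
\begin{equation}\label{rec}
g(z_j)-d_jg(z_{j+1})=\bar f_t(i,a_j)-r_i(j)\qquad(j<\omega).
\end{equation}
Let $j_0$ be least with $i\in u_{j_0}$, and put $t_i(j)=0$ for $j<j_0$. By $(\dagger)$, this and $t\rest i$ determine $\bar f_t(i,a_j)$ for $j<j_0$. Put $g(z_{j_0})=0$ and solve (\ref{rec}) downwards for $j<j_0$. For $j\ge j_0$, once $g(z_j)$ is known, let $t_i(j)$ be the residue of $r_i(j)+g(z_j)$ modulo $d_j$. This determines $\bar f_t(i,a_j)$, and by (\ref{cong}) there is an integer $g(z_{j+1})$ satisfying (\ref{rec}). This proves (\ref{obey}).

\smallskip
\emph{The case $m\ge1$.} At each step $j$ we pick an ordinal $\pi(j)<\beta$, repetitions being allowed, and we let $u_j=\{\pi(\nu):\nu<j\}$. By $\diamondsuit(S_m)$ and the usual coding, fix functions
\[
\sigma_\delta:\delta\times\Lambda_m^{<\delta}\to\Z,\qquad g_\delta:\delta\times\Lambda_{m-1}\to\Z\qquad(\delta\in S_m)
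\]
such that any pair of functions $\omega_m\times\Lambda_m\to\Z$ and $\omega_m\times\Lambda_{m-1}\to\Z$ restricts to $(\sigma_\delta,g_\delta)$ for some $\delta\in S_m$.

At a step $j\notin S_m$ there are no $a_e$ to choose. Consider a step $\delta\in S_m$. Let $t^\delta\in X_\delta^{u_\delta}$ satisfy $t^\delta_{\pi(\nu)}=\sigma_\delta(\nu,\cdot)$ for all $\nu<\delta$, if this is possible, and let it be arbitrary otherwise. Define $\zeta'\in\Z^{\Lambda_{m-1}}$ by
\[
\zeta'(e)=\zeta(\delta,e)+g_\delta(\eta_\delta(\ell(e)),e).
\]
By induction there is an $(m-1)$-test for $\zeta'$ above the leaf $(k_\delta,B_\delta,f^\delta_{t^\delta})$, with data $a'_e$, $v'\supseteq u_\delta$, $f'_s$ and $o'_s$. Let $(k',B')$ be the last term of its chain, and put $a_{\delta,e}=a'_e$. The elements of $B_\delta$ and the $a_{\delta,e}$ are distinct members of one basis of $\gen{B'}$, as is required of an $m$-chain.

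For $t\in X_{\delta+1}^{u_\delta}$ define $s(t)\in(\Z^{\Lambda_{m-1}})^{v'}$ by $s(t)_i=t_i(\delta,\cdot)$ for $i\in u_\delta$, and $s(t)_i=0$ for the other $i$. We extend $\Phi_\delta$ to a fan on $X_{\delta+1}^{u_\delta}$ with base $(k',B')$, defining row $i$ of the leaf $t$ as follows.
\begin{itemize}
\item If $t_{i'}\rest\Lambda_m^{<\delta}=t^\delta_{i'}$ for all $i'\in u_\delta$ with $i'\le i$, take row $i$ of $f'_{s(t)}$. It extends row $i$ of $f^\delta_{t^\delta}$, which is also row $i$ of $f_t^\delta$.
\item Otherwise, if $i\in u_\delta$, extend row $i$ of $f^\delta_t$ so that it takes the value $t_i(\delta,e)$ at each $a_{\delta,e}$. The basis property just noted allows this.
\item In the remaining case, keep row $i$ of $f^\delta_t$.
\end{itemize}
Both the case distinction and the new row depend only on $t\rest(i+1)$, so we do obtain a fan. Using (b) for the smaller test in the first case, we have for all $t$
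\begin{equation}\label{block}
(f^{\delta+1}_t(i,a_{\delta,e})-t_i(\delta,e))_{e\in\Lambda_{m-1}}\in L_{m-1}\qquad(i\in u_\delta).
\end{equation}
This completes the construction.

Suppose that for some $t\in X_{\omega_m}^v$, a homomorphism $g\in Z_m^*$ witnesses $\bar o_t-\zeta\in L_m$. Choose $\delta\in S_m$ such that $\sigma_\delta(\nu,\cdot)=t_{\pi(\nu)}\rest\Lambda_m^{<\delta}$ and $g_\delta(\nu,e)=g(y_{\nu,e})$ for all $\nu<\delta$ and $e\in\Lambda_{m-1}$. Then the first case above applied to every row of the leaf along $t$. So $\bar f_t\supseteq f'_{s(t)}$, and $\bar o_t(\delta,e)=o'_{s(t)}(e)$ for all $e$. By (\ref{w}),
\[
o'_{s(t)}(e)-\zeta'(e)=g(w_{\delta,e})-g(y_{\eta_\delta(\ell(e)),e})=g(w^\delta_e).
\]
Thus $o'_{s(t)}-\zeta'\in L_{m-1}$, contrary to (d) for the smaller test.

Finally, given $r$, we define $t_i$ by recursion on $i\in v$. Let $j_0$ be least with $i\in u_{j_0}$, and let $t_i$ vanish on $\Lambda_m^{<j_0}$. By $(\dagger)$, this and $t\rest i$ determine $\bar f_t(i,a_e)$ for $e\in\Lambda_m^{<j_0}$. By Lemma \ref{solve} choose $g\in Z_m^*$ with $g(w_e)=\bar f_t(i,a_e)-r_i(e)$ for these $e$. For $\delta\in S_m\setminus j_0$ and $e\in\Lambda_{m-1}$ put
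\[
t_i(\delta,e)=r_i(\delta,e)+g(y_{\eta_\delta(\ell(e)),e}).
\]
By (\ref{block}) we can redefine $g$ on each $Z^\delta$ with $\delta\ge j_0$ so that
\[
g(w_e^\delta)=\bar f_t(i,a_{\delta,e})-t_i(\delta,e)\qquad(e\in\Lambda_{m-1}).
\]
This does not affect the equations of level $<j_0$. By (\ref{w}), the new $g$ witnesses (\ref{obey}).
\end{proof}

\begin{proof}[Proof of {\rm(II)}]
If (II) fails, then for some name $\dot h$ there is $p\in D_\beta$ as in Proposition \ref{tests}. Take an $n$-test for $\zeta=0$ above $p$, with $v$ and $Y$ as in the last assertion of that proposition. Form $k^\dagger$ from its chain, and let $\Gamma$ be a $Q$-generic filter containing $k^\dagger$. By Lemma \ref{close}, $k_j\in\Gamma$ for all $j<\theta$, and the group $E=K+\gen Y+Z_n$ is good. Moreover, $K\cap(\gen Y\oplus Z_n)=J$.

In $V_0$ we define a condition $p^\dagger\in P_\beta$ with support $v$. For $i\in v$ put
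\[
r_i(e)=\psi_i(a_e-w_e)\qquad(e\in\Lambda_n).
\]
The sequence $r\rest(i+1)$ belongs to $V_i$, and hence to $V$ by (A). By (a) it determines row $i$ of $f_r$. Extend this row by zeros to all of $Y$. By (b) there is $g\in Z_n^*$ such that $f_r(i,a_e)-g(w_e)=r_i(e)$ for all $e$. The row and $g$ thus define a homomorphism on $\gen Y\oplus Z_n$ which agrees with $\psi_i$ on $J$. Together with $\psi_i$ it gives an element of $Q_{\psi_i}$ with domain $E$. Let $p^\dagger(i)$ be a $P_i$-name for this element.

Let $G_\beta$ be generic over $V_0$ with $p^\dagger\in G_\beta$. By (A), the whole sequence $r$ belongs to $V$. For every $i<\beta$, $\varphi_i$ extends row $i$ of $f_r$, since the rows outside $v$ are empty. So (C) applies to $p$ and to each of the conditions in (c). It follows that $h\in M_\beta$ and that $h(a_e)=o_r(e)$ for all $e$. All $\tau_s$ vanish on $J$, hence so does $h$. Therefore $o_r(e)=h(w_e)$ for all $e$. Since $h\rest Z_n\in V$, this means that $o_r\in L_n$, contradicting (d).
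\end{proof}

The proofs of Theorems \ref{structure} and \ref{main} are now complete.

\section{Theorem \ref{alln}}

In order to repeat the construction at the next cardinal, we need the following.

\begin{lemma}\label{diamond}
If $\kappa=\aleph_{n+1}$, then $V_{\kappa^+}$ satisfies {\rm(\ref{hyp})} with $n+1$ in place of $n$.
\end{lemma}

\begin{proof}
By (A), only $\diamondsuit(S_{n+1})$ needs proof. For $\delta\in S_{n+1}$ let
\[
T_\delta=\{\nu<\delta:x_{\delta+\nu}\in K\}.
\]
This sequence belongs to $V_0$, so it suffices to show that it is a diamond sequence in $V[H][G_{\kappa^+}]$. Let $\dot T$ and $\dot C$ be $D_{\kappa^+}$-names for a subset of $\kappa$ and a club in $\kappa$. Above any given condition, build a continuous increasing chain $p_j=(k_j,B_j,f_j)$, $j\le\theta$, such that $p_{j+1}$ decides $\dot T\cap\gamma^{k_j}$ and forces that $\dot C$ meets the interval $(\gamma^{k_j},\gamma^{k_{j+1}})$. Then $\delta=\gamma^{k_\theta}$ is in $S_{n+1}$, and $p_\theta$ forces $\delta\in\dot C$ and $\dot T\cap\delta=T$ for some $T\in V$. Extend $p_\theta$ by adjoining the generators $x_{\delta+\nu}$ $(\nu<\delta)$, to $K^{k_\theta}$ if $\nu\in T$ and to $B_\theta$ otherwise. The resulting condition forces $T_\delta=\dot T\cap\delta$.
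\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
Over a model of GCH, form an iteration of length $\omega$ with full support. Its $n$th iterand $\mathbb B_n$ is the Boolean completion of the poset $Q*\dot P_{\kappa^+}$ used for Theorem \ref{main}, with $\theta=\omega_n$ and $\kappa=\aleph_{n+1}$. By Lemma \ref{diamond}, the hypothesis (\ref{hyp}) holds when stage $n$ is reached.

The algebra $\mathbb B_n$ is a complete subalgebra of the completion of $D_{\kappa^+}$, so it has cardinality $\le\aleph_{n+2}$. It is also $\omega_{n+1}$-strategically closed: the second player maintains an increasing chain in $D_{\kappa^+}$ and plays its projections. Strategic closure is preserved by full support iterations (see \cite{Cu}). So the stages after the $n$th add no $\omega_{n+1}$-sequences of ordinals. In particular, they change neither $\Hom(F,\Z)$ nor $\Hom(K,\Z)$ for the group $F/K$ added at stage $n$, and that group keeps its properties.

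It also follows that all $\aleph_n$ are preserved, that GCH holds below $\aleph_\omega$, and that $\aleph_{\omega+1}$ does not acquire cofinality $<\aleph_\omega$. No $\omega$-sequences are added, so $2^{\aleph_\omega}=\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$. The iteration has a dense subset of cardinality $\aleph_{\omega+1}$, so the larger cardinals and the remaining instances of GCH are preserved.
\end{proof}

\section{Theorem \ref{torsion}}

We use the construction of section \ref{basic} with the given $\rho$, and identify $\Ext(A,\Z)$ with the cokernel of the restriction map $\Hom(F,\Z)\to\Hom(K,\Z)$. In any of our models, call $\psi\in\Hom(K,\Z)$ \emph{independent} if no non-zero multiple of its class lies in the subgroup generated by the classes of the $\tau_s$. A homomorphism which is not independent stays so in larger models, and $\psi_i$ is not independent in $V_{i+1}$.

We choose the names $\dot\psi_i$ recursively. If some condition in $Q*\dot P_i$ forces that there is no independent homomorphism, we stop, put $\beta=i$, and use a generic filter containing that condition. Otherwise we let $\dot\psi_i$ name an independent homomorphism, equal to the one supplied by the bookkeeping whenever that one is independent. If we never stop, let $\beta=\kappa^+$. In either case there is no independent homomorphism in $V_\beta$.

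We claim that $M_i=0$ for all $i\le\beta$. For $i=0$ this is (I), and at limits it follows from (II). Suppose $M_i=0$ and $h\in M_{i+1}$. By (II), $h=c\varphi_i+g$ for some $c\in\Z$ and $g\in\Hom(F,\Z)^{V_i}$. Then $c\psi_i=h\rest K-g\rest K$. Since $\psi_i$ is independent in $V_i$, we get $c=0$. So $h\in M_i=0$, which proves the claim.

In particular, $\Hom(A,\Z)=0$ in $V_\beta$. Moreover, if a finite combination $\sum c_s\tau_s$ extends to $F$, then the extension lies in $M_\beta$, so $\sum c_s\tau_s=0$. By genericity all $c_s$ are then $0$, because a fresh generator can be put into $K$ with arbitrary values of the $\tau_s$. Thus $\Ext(A,\Z)$ has torsion-free rank exactly $\rho$. It is divisible because $A$ is torsion-free. For each prime $p$, the exact sequence
\[
0=\Hom(A,\Z)\to\Hom(A,\Z/p\Z)\to\Ext(A,\Z)\stackrel{p}{\longrightarrow}\Ext(A,\Z)
\]
shows that its $p$-rank is $2^\kappa=\kappa^+$. Together with (A), this proves Theorem \ref{torsion}.

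\section{co-Moore spaces}\label{comoore}

A \emph{co-Moore space of type $(G,q)$} is a space whose reduced integral cohomology is $G$ in degree $q$ and zero in all other degrees. For $q\ge2$, such a space exists if and only if
\begin{equation}\label{uct}
G\cong\Hom(C_1,\Z)\oplus\Ext(C_2,\Z)
\end{equation}
for some groups $C_1$, $C_2$ with $\Ext(C_1,\Z)=0=\Hom(C_2,\Z)$; see \cite{HHS}, \cite{GG}. The group $\Ext(C_2,\Z)$ is cotorsion, so it vanishes if $G$ is free. Hence the free groups which occur are exactly the free duals of Whitehead groups. Eklof and Shelah note in \cite{ES01} that large ranks can be obtained by making the continuum large. With GCH, \cite{ES02} gives the rank $\aleph_2$. Standard arguments give the following restriction.

\begin{proposition}\label{necessary}
Assume GCH. If $C$ is a Whitehead group and $C^*$ is free of infinite rank $\lambda$, then $\lambda=\mu^+$ for some cardinal $\mu$ of uncountable cofinality.
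\end{proposition}

\begin{proof}
Let $\mu=\dim C/2C$. Since $C^*/2C^*\cong\Hom(C,\Z/2\Z)$, $\mu$ is infinite and $\lambda=2^\mu=\mu^+$. Let $C'$ be generated by representatives of a basis of $C/2C$. As $C$ is torsion-free, $C/C'$ is a $\Z[1/2]$-module. If $|C|>\mu$, then $C/C'$ contains $\Z[1/2]^{(\mu^+)}$, so $|\Ext(C/C',\Z)|\ge2^{\mu^+}$. This is impossible, since $\Ext(C/C',\Z)$ is a quotient of $\Hom(C',\Z)$. So $|C|=\mu$.

If $\mu=\aleph_0$, then $C$ is free, and $C^*\cong\Z^\omega$ is not. Suppose $\mu>\cf\mu=\omega$. Write $C$ as the union of an increasing sequence of subgroups $C^j$ $(j<\omega)$ of cardinality $<\mu$. By counting, there are non-zero $h_j\in C^*$ vanishing on $C^j$. Then $(c_j)_j\mapsto\sum_jc_jh_j$ is a homomorphism $\Z^\omega\to C^*$ which is non-zero on every unit vector. This contradicts the slenderness of free groups (see \cite[Chap.~III]{EM}).
\end{proof}

So the model of Theorem \ref{alln} realizes every rank up to $\aleph_{\omega+1}$ that GCH allows:

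\begin{corollary}
It is consistent with ZFC + GCH that for all $q\ge2$ and all infinite $\lambda\le\aleph_{\omega+1}$, a co-Moore space of type $(\Z^{(\lambda)},q)$ exists if and only if $\aleph_2\le\lambda<\aleph_\omega$.
\end{corollary}

Finally, Theorem \ref{torsion} and (\ref{uct}) give the following, whose case $n=1$ is in \cite{ES02}.

\begin{corollary}
Let $1\le n<\omega$ and $\rho<\aleph_n$. It is consistent with ZFC + GCH that for all $q\ge2$ there is a co-Moore space of type $(\mathbb{Q}^{(\rho)}\oplus(\mathbb{Q}/\Z)^{(\aleph_{n+1})},q)$.
\end{corollary}

\end{document}
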